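# Corners and multiple junctions in Maxwell-Chern-Simons theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Burgess and Carrington argued that a non-reflecting boundary between Chern-Simons media must dissipate energy, and suggested that the effect is strongest at corners. This question is treated here for a finite network of walls, each of which may hold the charge delivered to it by the Hall current. The evolution conserves energy. It is shown that energy never collapses onto a $C^1$ wall, but that every corner and every multiple junction absorbs: there are finite-energy waves which contract onto it exponentially in time. The absorbing channels of an $N$-fold junction are determined at all frequencies by an explicit $N\times N$ matrix. They obey a sum rule and a sharp lower bound on their total bandwidth. In the mass gap, scattering is asymptotically complete, and Fresnel's coefficients are replaced by a unitary matrix which includes these channels. Three media with coefficients $m,2m,3m$ absorb an incident edge wave completely for $m/2<\omega<m$, whatever the angles between the walls. A weak Ohmic conductivity converts this energy into heat at the vertex.

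## 1 Introduction

The Chern-Simons term gives the planar photon a mass and describes a medium with a Hall response. When its coefficient $\mu$ differs from one region to another, the action is no longer gauge invariant. Burgess and Carrington [1] examined a straight junction. They found that it must reflect perfectly, unless $\mu$ relaxes or the junction is coupled to an external system. They concluded that dissipation accompanies such boundaries, and proposed on heuristic grounds that it is enhanced near corners.

Straight walls are now well understood. The field equations coincide with those of linear rotating shallow water [2], whose interface modes are known for a step [3] and have been counted for profiles with several parallel jumps [4]. This counting has recently been extended to gyrotropic plasmas [5]. It is also known, from quasi-static wedge solutions and simulations, that a one-way wave can be stopped at an "energy sink" [6,7]. These works do not give a scattering theory for walls which bend or meet.

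In this paper such a theory is constructed for the full time-dependent equations. The main results are the following.

1. At all frequencies, we determine exactly which waves are absorbed at a vertex, and show that energy collapses nowhere else (Theorem 1).
2. Every vertex absorbs, with a sharp lower bound on the bandwidth (Proposition 1).
3. In the mass gap, every state is a sum of bound states, outgoing edge waves and waves collapsing onto vertices (Theorem 2).
4. Certain three-way junctions are perfect absorbers for all angles (Corollary 1).

We first formulate the junction law and compute the dispersion relations. The flow of energy is then analysed, and examples are given.

## 2 Formalism

### 2.1 Gauge invariance at a junction

In the conventions of [1], the source-free equations are
$$
\partial_tB=-\epsilon_{ij}\partial_iE^j,\qquad \partial_tE^i=\epsilon_{ij}\partial_jB-\mu\,\epsilon_{ij}E^j, \tag{1}
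$$
together with Gauss' law $q\equiv\partial_iE^i-\mu B=0$. We retain (1) when $\mu(x)$ is any bounded, time-independent real function. These equations contain only field strengths and so are gauge invariant. They describe a medium with a local Hall conductivity, and they imply
$$
\partial_tq=-\epsilon_{ij}(\partial_i\mu)E^j .
$$
Requiring $q=0$ on a step at $x_1=0$ gives the reflecting condition $\Delta\mu\,E_2=0$ of [1].

Here we instead allow the wall to hold the charge $q$, as in the anomaly inflow of Callan and Harvey [8]. The charge is given no velocity or stored energy of its own. This is our one modelling assumption. It is the minimal choice, since any further current which depends linearly and pointwise on $E$ and $B$, and does no work, is again of Hall form.

Put $u^i=\epsilon_{ij}E^j$, $u^\perp=(-u^2,u^1)$ and $\Psi=(B,u)$. Then (1) becomes $i\partial_t\Psi=H\Psi$, with
$$
H=H_0+V,\qquad H_0\Psi=-i(\operatorname{div}u,\nabla B),\qquad V\Psi=(0,i\mu u^\perp). \tag{2}
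$$
Since $V$ is bounded and symmetric, $H$ is self-adjoint in $\mathcal H=L^2(\mathbb R^2;\mathbb C^3)$ on the domain $\{B\in H^1,\ \operatorname{div}u\in L^2\}$. Thus $B$ and the tangential electric field are continuous across a wall, and the energy $\frac12\|\Psi\|^2$ is conserved. We write $\Psi(t)=e^{-itH}\Psi$.

Three remarks will be useful.

- If bounded smooth profiles converge boundedly and almost everywhere to $\mu$, then $V$ converges strongly, and hence so does $e^{-itH}$. A sharp junction is therefore the limit of any smoothing.
- For a test function $\eta$ supported where $\mu$ is constant, $(-\mu\eta,\nabla^\perp\eta)$ lies in $\ker H$, and its scalar product with $\Psi$ is $\int\eta q$. All waves of non-zero frequency therefore satisfy Gauss' law off the walls.
- Complex conjugation reverses the sign of $H$ and commutes with the evolution. It suffices to treat positive frequencies.

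### 2.2 Networks of walls

A *network* consists of finitely many embedded $C^1$ curves, the walls, which meet only at finitely many vertices. A wall is either closed, or each of its ends stops at a vertex or runs to infinity. Walls are straight near the vertices and outside a large disc. Their unbounded straight parts are called *leads*, and have distinct directions.

The coefficient $\mu$ is constant on each cell of the complement, with a non-zero jump across every wall. A point at which just two walls meet at angle $\pi$ is not counted as a vertex. We let $m$ be the least value of $|\mu|$ on an unbounded cell, and call $(0,m)$ the gap.

At a vertex $v$, let the walls leave at angles $0\le\theta_1<\dots<\theta_N<2\pi$. Define
$$
d_j=\mu(\theta_j+0)-\mu(\theta_j-0),\qquad \sigma_v^2=\langle\mu^2\rangle-\langle\mu\rangle^2,
$$
where $\langle\cdot\rangle$ is the mean over a small circle about $v$. Note that $\sum_jd_j=0$.

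## 3 Electromagnetic waves

### 3.1 Dispersion relation on a lead

The modes of a straight step are known [3]. We rederive them to fix the signs. Let $(y,z)$ be positively oriented coordinates with $y$ increasing outwards along the lead. Let $\mu=\mu_\pm$ for $\pm z>0$, and put $d=\mu_+-\mu_-$ and $\Sigma=\mu_++\mu_-$.

For fields proportional to $e^{i(py-\omega t)}$, set $X=iu_z$ and eliminate $u_y=(pB-\mu X)/\omega$. This gives
$$
\omega X'+\mu pX=(p^2-\omega^2)B,\qquad \omega B'-\mu pB=-(\mu_{}^2-\omega^2)X, \tag{3}
$$
with $B$ and $X$ continuous. For $0<\omega<m$, each half-line has one decaying solution, with rate $\kappa_\pm=(p^2+\mu_\pm^2-\omega^2)^{1/2}$. Variation of constants shows that $\omega$ is in the resolvent set at momentum $p$ unless these two solutions match.

If $X(0)=0$, then $X\equiv0$, $p^2=\omega^2$ and $B'=\mu pB/\omega$. This decays precisely when $\mu_+\mu_-<0$ and $p=-\omega\operatorname{sgn}d$.

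If $X(0)\ne0$, the first equation of (3) requires
$$
\omega(\kappa_++\kappa_-)=dp. \tag{4}
$$
Suppose first that $\mu_+\mu_-<0$. The identity $\omega^2\kappa_\pm^2-\mu_\pm^2p^2=(\omega^2-p^2)(\mu_\pm^2-\omega^2)$ shows that (4) forces $|p|=\omega$ and $\mu_\pm p=\pm\omega\kappa_\pm$. The second equation of (3) then gives opposite signs for $B(0)/X(0)$ on the two sides, so there is no mode.

Suppose next that $\mu_+\mu_->0$, and put $\Lambda=dp/\omega$. Then $\kappa_\pm=(\Lambda\pm d\Sigma/\Lambda)/2$, and the definition of $\kappa_\pm$ becomes
$$
(\Lambda^2-d^2)(\Lambda^2-\Sigma^2-4p^2)=0.
$$
The root $\Lambda=|d|$ would give $|\mu_+|+|\mu_-|=|d|$, which is false. The other root gives positive $\kappa_\pm$ and $|p|\neq\omega$. The first equation of (3) then determines a continuous $B$, and the second follows from it.

A lead thus carries at most one mode at each frequency in the gap:
$$
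\omega=-p\operatorname{sgn}d\quad(\mu_+\mu_-<0),\qquad
\omega=\frac{dp}{\sqrt{4p^2+\Sigma^2}}\quad(\mu_+\mu_->0). \tag{5}
$$
The second mode exists only for $\omega<|d|/2$, and travels outwards when $d>0$. The normalized profile $w(p,z)$ is smooth in $p$. It decays exponentially in $z$, as do its $p$-derivatives, locally uniformly in $p$.

### 3.2 Dispersion relation at a vertex

Let $P$ be the orthogonal projection onto $\ker H_0=\{(0,u):\operatorname{div}u=0\}$. It will be shown in section 4.1 that the short-distance behaviour of $H$ is governed by
$$
L=PVP .
$$
Let $L_v$ be this operator for the coefficient obtained by continuing the sectors at $v$ to infinity.

Use polar coordinates about $v$ and put $y=-\log r$, so that the vertex lies at $y=+\infty$. The Mellin representation
$$
u=(2\pi)^{-1/2}\int r^{-1}e^{ipy}\,w(p,\theta)\,dp,\qquad w=(w_r,w_\theta),
$$
is unitary. Curls and gradients of functions in $C_c^\infty(\mathbb R^2\setminus\{v\})$ are dense in the divergence-free fields and in their complement respectively, because a point has zero capacity. For $p\neq0$ the corresponding fibres are
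$$
\{(-h',-iph)\},\qquad\{(-pb,-ib')\},\qquad h,b\in H^1(S^1). \tag{6}
$$
These arise from $\nabla^\perp(e^{ipy}h)$ and $-i\nabla(e^{ipy}b)$.

The first fibre has the orthogonal basis $(\ell,p)(\ell^2+p^2)^{-1/2}e^{i\ell\theta}$, $\ell\in\mathbb Z$. For $\ell=0$ we may use $(0,1)$. Its projection $P(p)$ is therefore analytic in norm for all real $p$, including $p=0$. Hence $L_v$ is the direct integral of the analytic family $L_v(p)=P(p)VP(p)$.

For $w=(-h',-iph)$,
$$
\|w\|^2=\int(|h'|^2+p^2|h|^2)\,d\theta,\qquad
\langle w,Vw\rangle=p\int\mu\,(|h|^2)'d\theta=-p\sum_jd_j|h(\theta_j)|^2 .
$$
The eigenvalue equation is accordingly
$$
\omega(-h''+p^2h)=-p\sum_jd_jh(\theta_j)\,\delta(\theta-\theta_j).
$$
The periodic Green function of $-\partial_\theta^2+p^2$ is $\cosh p(\pi-|\theta|)/(2p\sinh\pi p)$, and its values at the points $\theta_j$ form a positive definite matrix. It follows that $L_v(p)$ has rank $N$ for $p\ne0$. Its non-zero eigenvalues, with multiplicity, are those of
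$$
M_{jk}(p)=-\,\frac{\cosh p\,(\pi-|\theta_j-\theta_k|)}{2\sinh\pi p}\;d_k . \tag{7}
$$
By Rellich's theorem [9], they form analytic branches $\omega(p)$ on each of the half-lines $p>0$ and $p<0$, with orthonormal analytic eigenvectors $w(p,\theta)$.

As $p\to\pm\infty$, the branches tend to the numbers $\mp d_j/2$. At $p=0$, the fibre consists of $w$ with $\langle w_r\rangle=0$ and $w_\theta$ constant, and
$$
L_v(0)w=\big(-i(\mu-\langle\mu\rangle)w_\theta,\ i\langle\mu w_r\rangle\big).
$$
The only non-zero eigenvalues of this operator are $\pm\sigma_v$, and they are simple.

For two walls at angle $\alpha$, with jumps $\pm d$, equation (7) gives
$$
\omega^2=\frac{d^2}{4}\left(1-\frac{\sinh^2(\pi-\alpha)p}{\sinh^2\pi p}\right). \tag{8}
$$
In particular, for a straight wall ($\alpha=\pi$) the spectrum of $L$ is $\{0,\pm d/2\}$.

### 3.3 Counting the channels

The *threshold set* $\mathcal T$ consists of $0$, $m$, the half-jumps $|d|/2$ of all walls, the numbers $\sigma_v$, and the positive critical values of the branches of (7).

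This set is closed and countable. Indeed, take a compact set of frequencies which avoids the finitely many thresholds of the first four kinds. By the limits just computed, it is reached only from a compact set of non-zero $p$. A branch which reaches it is not constant, and so has finitely many critical points there.

For positive $\omega\notin\mathcal T$, let $n_v^\pm(\omega)$ be the number of solutions of $\omega(p)=\omega$ with $\pm\omega'(p)>0$, counted over all branches. Positive slope means motion towards the vertex.

**Proposition 1.** *At every vertex,*
$$
n_v^+(\omega)-n_v^-(\omega)=-\sum_{j:\ |d_j|>2\omega}\operatorname{sgn}d_j, \tag{9}
$$
$$
\int_0^\infty n_v^+(\omega)\,d\omega\ \ge\ \frac14\sum_j|d_j|-\sigma_v\ >\ 0 . \tag{10}
$$

*Proof.* Let $\nu(p)$ count the eigenvalues of $L_v(p)$ above $\omega$. It changes only at the transversal crossings counted by $n_v^\pm$. Therefore
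$$
n^+_v-n^-_v=\nu(+\infty)-\nu(-\infty),\qquad n_v^+\ge\nu(+\infty)-\nu(0).
$$
Here $\nu(\pm\infty)=\#\{j:\mp d_j>2\omega\}$, which gives (9). Also $\nu(0)$ is $1$ for $\omega<\sigma_v$ and $0$ otherwise. Integration over $\omega$, with $\sum d_j=0$, gives the first inequality in (10).

Finally,
$$
\sigma_v\le\tfrac12(\max\mu-\min\mu)\le\tfrac14\sum|d_j| .
$$
Equality on the left means that $\mu$ takes two values, each on half of the circle. Equality on the right then means $N=2$. Together these describe a straight wall, which is not a vertex. ∎

Section 5.1 shows that the first inequality in (10) is an equality for every corner.

## 4 Energy flow

So far the vertex waves belong only to the auxiliary operator $L_v$. We now show that they describe exact solutions of (1), and that no other kind of collapse occurs. The notation $A\simeq A'$ means that $A-A'$ is compact.

### 4.1 Localization

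**Lemma 1.** *Let $f\in C_0(\mathbb R)$.*

*(i) Let $H,H'$ have bounded coefficients $\mu,\mu'$. If $\chi$ is smooth and bounded, $\nabla\chi\to0$ at infinity, and $\chi\mu=\chi\mu'$, then $f(H)\chi\simeq\chi f(H')$.*

*(ii) If $\chi\in C_c^\infty$ and $f(0)=0$, then $\chi f(H)\simeq\chi f(L)$.*

*(iii) For a network, let $f$ have compact support avoiding $0$ and all the numbers $\pm d/2$. If $\chi\in C_c^\infty$ vanishes near the vertices, then $\chi f(H)\simeq0$.*

*Proof.* (i) Let $R=(H\mp i)^{-1}$ and $R'=(H'\mp i)^{-1}$. Then
$$
R\chi-\chi R'=-R[H_0,\chi]R',\qquad [H_0,\chi](B,u)=-i(u\cdot\nabla\chi,\ B\nabla\chi).
$$
The $B$-component of a resolvent maps into $H^1$. Its product with $\nabla\chi$ is therefore compact, by Rellich's embedding. One term of $R[H_0,\chi]R'$ contains such a factor, and the other contains the adjoint of one. The functions $f$ for which (i) holds form a closed algebra, so the Stone-Weierstrass theorem completes the proof.

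(ii) Put $Q=1-P$. A gradient field whose divergence is square integrable lies in $H^1$. Thus $QR$ maps into $H^1$, and $\chi QR\simeq0$. Applying $P$ to $(H\mp i)R=1$ gives
$$
PR=(L\mp i)^{-1}(P-PVQR).
$$
The commutator of $\chi\in C^\infty_c$ with a product of Riesz transforms is compact [10]. Hence $\chi$ commutes modulo compact operators with $P$, with $L$, and with continuous functions of $L$. It follows that $\chi R\simeq\chi(L\mp i)^{-1}P$. The same commutation makes the set of $f$ with $\chi f(H)\simeq\chi f(L)P$ a closed algebra, so this relation holds for all $f$. When $f(0)=0$, we have $f(L)P=f(L)$.

(iii) By (i), (ii) and a partition of unity, it suffices to find near each point a coefficient $\mu'$ which agrees locally with $\mu$ and has $f(L')=0$. For $u=\nabla^\perp\psi$,
$$
\langle u,Lu\rangle=-i\int\mu\;d\bar\psi\wedge d\psi . \tag{11}
$$
This vanishes for constant $\mu$, which settles the points inside a cell.

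Near a point of a wall, write the wall as $x_2=\xi(x_1)$. Extend $\xi$ to the whole line with $|\xi'|\le\varepsilon$. Put $\Phi(x)=(x_1,x_2-\xi(x_1))$ and $\mu'=\mu_{\rm step}\circ\Phi$. On the range of $P$, the invertible map $G:\nabla^\perp\psi\mapsto\nabla^\perp(\psi\circ\Phi)$ satisfies
$$
G^*G=1+O(\varepsilon),\qquad G^*L'G=L_{\rm step},
$$
the second relation following from (11). By polar decomposition and (8), the spectrum of $L'$ lies within $O(\varepsilon)$ of $\{0,\pm d/2\}$. So $f(L')=0$ for small $\varepsilon$. ∎

### 4.2 Wave packets

Fix an open interval $I$ whose closure is a compact subset of $(0,\infty)\setminus\mathcal T$. Choose a slightly larger interval $I'$ of the same kind, and a real $g\in C_c^\infty(I')$ equal to $1$ on $I$.

The *ends* $e$ of the network are its vertices, together with its leads if $I$ lies in the gap. Each end has a coordinate $y$ which tends to $+\infty$ there. We attach to the ends smooth cut-offs $0\le\chi_e\le1$ with disjoint supports, and model operators $L_e$, as follows.

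- At a vertex, $\chi_e$ equals $1$ near $v$ and is supported in a disc in which the walls are radial. The model is $L_v$.
- On a lead, $\chi_e=\chi_1(y)\chi_2(z/y)$. Here $\chi_1$ rises from $0$ to $1$ at large $y$, and $\chi_2$ has small support and equals $1$ near $0$. The model is the operator (2) for the infinite straight step.

A *channel* $c$ of $e$ is an interval of $p$ which a branch $\omega_c$ of (5) or (7) maps onto $I'$. We parametrize it by $\lambda=\omega_c(p)$ and put $s_c=\operatorname{sgn}\omega_c'$. It is an *exit* channel if $s_c=+$, and an *entry* channel if $s_c=-$. Define
$$
\phi^0_c(\lambda)=\frac{e^{ipy}}{\sqrt{2\pi|\omega_c'|}}\times
\begin{cases}(0,\ r^{-1}w(p,\theta))&\text{at a vertex},\\ w(p,z)&\text{on a lead},\end{cases}
\qquad F_ca=\int a(\lambda)\phi_c^0(\lambda)\,d\lambda .
$$
By section 3, the $F_c$ belonging to one end are isometries from $L^2(I')$ into $\mathcal H$ with orthogonal ranges, and
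$$
f(L_e)=\sum_{c\in e}F_c\,f\,F_c^*,\qquad f\in C_c(I'). \tag{12}
$$

At a vertex, the wave must be supplied with a magnetic field. The vector $\lambda w-Vw$ is annihilated by $P(p)$, and $p\ne0$ because $\sigma_v\in\mathcal T$. By (6), it equals $(-pb,-ib')$ for a unique $b\in H^1(S^1)$, which depends smoothly on $\lambda$. Put
$$
B_c=(2\pi|\omega_c'|)^{-1/2}e^{ipy}\,b,\qquad \phi_c=\phi_c^0+(B_c,0).
$$
On the support of $\chi_e$, away from $v$, one then has $(H-\lambda)\phi_c=(-\lambda B_c,0)$. On a lead, put $B_c=0$ and $\phi_c=\phi_c^0$, and the same equation holds. In both cases
$$
(H-\lambda)\chi_e\phi_c=[H_0,\chi_e]\phi_c-\lambda\chi_e(B_c,0). \tag{13}
$$

The right side of (13) is a smooth function of $\lambda$ with values in $\mathcal H$. At a vertex, $\nabla\chi_e$ is supported in an annulus, and $\lambda$-derivatives of $B_c$ only bring down powers of $\log r$. On a lead, $\nabla\chi_e$ is supported, outside a compact set, in a region $|z|\ge\varepsilon y$, where the mode is exponentially small.

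Now define a bounded map $J_c:L^2(\mathbb R)\to\mathcal H$ by
$$
J_ca=\chi_e\int g\,a\,\phi_c\,d\lambda .
$$
It differs from $\chi_eF_cg$ by a Hilbert-Schmidt operator, since $\chi_eB_c$ is square integrable. Write $a(\lambda)=(2\pi)^{-1/2}\int\hat a(\tau)e^{-i\lambda\tau}d\tau$, and let $\Pi_c$ be the projection which restricts $\hat a$ to $s_c\tau>0$.

**Lemma 2.** *The strong limits*
$$
W_c=\lim_{s_ct\to+\infty}e^{itH}J_c\,e^{-it\lambda}
$$
*exist and intertwine multiplication by $\lambda$ with $H$. On $L^2(I)$, those with a given sign $s_c$ are isometries with orthogonal ranges, and*
$$
e^{-itH}W_ca-F_ce^{-it\lambda}a\to0\qquad(s_ct\to+\infty). \tag{14}
$$
*Moreover, for $f\in C_c(I)$,*
$$
\chi_e^2f(H)\simeq\sum_{c\in e}W_c\Pi_c\,f\,\Pi_cW_c^* . \tag{15}
$$

*Proof.* We treat $s_c=+$; the other case follows by reversing the signs of $t$ and $\tau$. Put $U(\tau)=(2\pi)^{-1/2}J_ce^{-i\lambda\tau}$, so that $J_ca=\int\hat a(\tau)U(\tau)\,d\tau$.

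The packet $U(\tau)$ lies in the domain of $H$. On a lead this is clear. At a vertex, its $u$-component is $\chi_e$ times an element of the range of $P$. Its $B$-component is $\chi_e$ times a Schwartz function of $y$ with values in $H^1(S^1)$, and a point is removable for $H^1$.

By (13), $Z(\tau)=(H-i\partial_\tau)U(\tau)$ is the Fourier transform of a smooth, compactly supported, $\mathcal H$-valued function. It therefore decreases faster than any power of $|\tau|$. The same is true of the contribution of $B_c$ to $U(\tau)$.

Next, the phase $p(\lambda)y-\lambda\tau$ has $\lambda$-derivative $y/\omega_c'-\tau$. Let $a$ be smooth with compact support in $I'$, and let $0<c_1<\omega_c'<c_2$ on that support. Repeated integration by parts gives, for every $k$,
$$
\big\|\,1_{\{y/\tau\,\notin\,[c_1,c_2]\}}\,F_c(ae^{-i\lambda\tau})\big\|=O(|\tau|^{-k}). \tag{16}
$$
Since $y$ is bounded below on the support of $\chi_e$, the packet $U(\tau)$ decreases rapidly as $\tau\to-\infty$. Thus $J_c(1-\Pi_c)$ is Hilbert-Schmidt.

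As $\tau\to+\infty$, the packet in (16) enters the region where $\chi_e=1$; on a lead one also uses the decay in $z$. By density, for every $a$,
$$
J_ce^{-it\lambda}a-F_c\,ge^{-it\lambda}a\to0\qquad(t\to+\infty). \tag{17}
$$

Differentiation in $t$ shows that
$$
\tilde U(\tau)=\lim_{t\to+\infty}e^{itH}U(\tau+t)=U(\tau)+i\int_0^\infty e^{itH}Z(\tau+t)\,dt
$$
exists. Hence $W_ca=\int\hat a\,\tilde U\,d\tau$ exists for integrable $\hat a$, and then for all $a$ by uniform boundedness. The intertwining property follows from the definition.

Equation (17) gives (14), the isometry, and the orthogonality within one end. Orthogonality between different ends follows from the disjoint supports of the $\chi_e$.

Finally, $\tilde U-U$ decreases rapidly as $\tau\to+\infty$, so $(W_c-J_c)\Pi_c$ is Hilbert-Schmidt. Thus $J_c\simeq W_c\Pi_c$. Lemma 1(i), (ii) and equation (12) give
$$
\chi_e^2f(H)\simeq\chi_ef(L_e)\chi_e\simeq\sum_{c\in e}J_cfJ_c^*,
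$$
and (15) follows. ∎

Multiplication by $e^{-it\lambda}$ translates $\hat a$ to the right by $t$. As $t\to+\infty$, the projection $\Pi_c$ therefore acts on $e^{-it\lambda}W_c^*\Psi$ as $1$ for an exit channel and as $0$ for an entry channel. Let $Q_c$ be the projection onto $W_cL^2(I)$. Then (15) gives the energy balance
$$
\langle\Psi(t),\chi_e^2f(H)\Psi(t)\rangle=\sum_{c\in e,\ s_c=+}\langle\Psi,f(H)Q_c\Psi\rangle+\langle\Psi(t),K\Psi(t)\rangle+o(1), \tag{18}
$$
with $K$ compact.

The term in $K$ tends to zero if $\Psi(t)\to0$ weakly, as it does for absolutely continuous $\Psi$. Its time average tends to zero whenever $\Psi$ is orthogonal to all eigenvectors, by the RAGE theorem [11].

### 4.3 Absorption at a vertex

Call a state *absorbed at $v$* if, for every $\rho>0$, its energy in $|x-v|>\rho$ tends to zero as $t\to+\infty$. Let $\mathcal A_v$ be the set of such states.

**Theorem 1.** *(a) The $\mathcal A_v$ are non-zero, mutually orthogonal, closed subspaces which reduce $H$. On $\mathcal A_v$ the spectrum of $H$ is absolutely continuous, with multiplicity $n_v^+(|\omega|)$ for almost every $\omega$. The same holds for $t\to-\infty$, with $n_v^-$ in place of $n_v^+$.*

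*(b) Let $P_v$ project onto $\mathcal A_v$. If $\Psi$ is orthogonal to all eigenvectors and $\eta\in C_c(\mathbb R^2)$, then*
$$
\lim_{T\to\infty}\frac1T\int_0^T\!dt\int\eta\,|\Psi(t)|^2\,d^2x=\sum_v\eta(v)\,\|P_v\Psi\|^2 . \tag{19}
$$
*For absolutely continuous $\Psi$, no time average is needed.*

*Proof.* (a) Closedness, orthogonality and invariance under $e^{-itH}$ follow from the definition and unitarity. By (14) and (16), $W_cL^2(I)\subset\mathcal A_v$ for each exit channel at $v$.

Conversely, let $\Psi\in\mathcal A_v$. Then $\Psi(t)\to0$ weakly, so $\Psi$ is orthogonal to all eigenvectors. Also $(1-\chi_v^2)\Psi(t)\to0$. Equation (18) gives
$$
\langle\Psi,f(H)\Psi\rangle=\sum_{c\in v,\ s_c=+}\langle\Psi,f(H)Q_c\Psi\rangle
$$
for all $f\in C_c(I)$. Consequently
$$
1_I(H)\mathcal A_v=\bigoplus_{c\in v,\ s_c=+}W_cL^2(I). \tag{20}
$$
The countable set $\pm\mathcal T$ carries no continuous spectral measure. Thus (20) determines the spectral type and multiplicity, and $\mathcal A_v\ne0$ by (10).

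The argument for $t\to-\infty$ is the same. That subspace is also non-zero, because integrating (9) gives $\int n_v^-=\int n_v^+$.

(b) The function $\eta-\sum_v\eta(v)\chi_v^2$ vanishes at the vertices. It is a uniform limit of functions allowed in Lemma 1(iii), so its product with $f(H)$ is compact for $f\in C_c(I)$. By (18) and (20), the time average of $\langle\Psi(t),\eta f(H)\Psi(t)\rangle$ tends to
$$
\sum_v\eta(v)\langle\Psi,f(H)P_v\Psi\rangle .
$$
By linearity and complex conjugation, this holds for every $f\in C_c(\mathbb R\setminus\pm\mathcal T)$. Let $f$ increase to $1$ on that set. Then $f(H)\Psi\to\Psi$, and the error is uniform in $t$. This proves (19). For absolutely continuous $\Psi$, all the compact terms tend to zero without averaging. ∎

A superposition of eigenvectors has a precompact orbit and cannot collapse. By (19), a network without vertices therefore absorbs nothing, however its walls are curved.

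At a vertex the collapse is exponential. For $a\in C_c^\infty(I)$, the proof of Lemma 2 gives (14) with an error $O(t^{-k})$. Since $y=-\log r$, equation (16) then places all but $O(t^{-k})$ of the energy in the disc $r\le e^{-c_1t}$.

### 4.4 Scattering in the gap

**Theorem 2.** *$H$ has no singular continuous spectrum in the gap. Its eigenvalues in $(0,m)\setminus\mathcal T$ have finite multiplicity and can accumulate only on $\mathcal T$. For $I$ in the gap, both of the maps*
$$
W^\pm=\bigoplus_{s_c=\pm}W_c\big|_{L^2(I)}
$$
*are unitary onto the continuous spectral subspace of $H$ for $I$. Hence $S=(W^+)^*W^-$ is multiplication by a unitary matrix $S(\omega)$.*

*Proof.* Let $f\in C_c(I)$. The function $1-\sum_e\chi_e^2$ is the sum of a function allowed in Lemma 1(iii) and finitely many functions each supported in one unbounded cell, with gradients tending to zero at infinity.

For constant $\mu$, the spectrum of $H$ is $\{0\}\cup\{|\omega|\ge|\mu|\}$, on which $f$ vanishes. Lemma 1(i) and (iii) therefore give $(1-\sum_e\chi_e^2)f(H)\simeq0$.

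Sum (18) over the ends and average in time. For every $\Psi$ orthogonal to the eigenvectors,
$$
\langle\Psi,f(H)\Psi\rangle=\sum_{s_c=+}\langle\Psi,f(H)Q_c\Psi\rangle .
$$
So $W^+$ is onto the continuous subspace for $I$, which is consequently absolutely continuous. The same argument applies to $W^-$. Since $\mathcal T$ is countable, there is no singular continuous spectrum anywhere in the gap.

Every $W_c^*$ annihilates the eigenvectors. Summing (15) over the ends therefore shows that $f(H)$ is compact on their closed span, which proves the assertion about eigenvalues. Finally, $S$ is unitary and commutes with multiplication by $\lambda$, so it is multiplication by a unitary matrix. ∎

An edge wave of amplitude $a$ entering through the lead $c$ leaves at the vertex $v$ the energy
$$
\frac12\sum_{c'\in v,\ s_{c'}=+}\int|S_{c'c}(\omega)|^2\,|a(\omega)|^2\,d\omega .
$$
The Fresnel coefficients of the network are the lead-to-lead entries of $S$. The amount by which they fail to conserve energy is exactly the amount absorbed at the vertices.

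## 5 Examples

### 5.1 A corner

For $\alpha\neq\pi$, the positive branch of (8) is even in $p$, and has positive derivative for $p>0$ because $x\coth x$ is increasing. Thus $n_v^+=n_v^-=1$ in the band
$$
\frac{|d|}{2\pi}\sqrt{\alpha(2\pi-\alpha)}<\omega<\frac{|d|}{2}, \tag{21}
$$
and both vanish outside it. The lower edge is $\sigma_v$, so the bound (10) is attained.

Consider a wall with one bend between the values $\pm m$. One lead is an entry and the other is an exit. Below the band (21), $S$ is a single phase, and the edge wave turns the corner without loss. Inside the band, $S$ is a $2\times2$ matrix which includes the vertex. For a right angle, the band is $\sqrt3\,m/2<\omega<m$.

### 5.2 A perfectly absorbing junction

**Corollary 1.** *Let three half-lines meet at $v$, at arbitrary angles, and separate media with $0<\mu_1<\mu_2<\mu_3$ in anticlockwise order. Every incident edge wave with frequencies in the window*
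$$
\tfrac12\max(\mu_2-\mu_1,\ \mu_3-\mu_2)<\omega<\min\big(\mu_1,\ \tfrac12(\mu_3-\mu_1)\big) \tag{22}
$$
*is absorbed completely at $v$.*

*Proof.* By (5), the two leads with positive jumps carry no mode in this window. The third lead, with $d=\mu_1-\mu_3<0$, carries an entry channel. All exit channels therefore belong to $v$. By Theorem 2 and (20), the incident waves with frequencies in any $I$ inside the window lie in $\mathcal A_v$. Since $\mathcal A_v$ is closed and $\mathcal T$ has measure zero, the same holds for the whole window. ∎

For the coefficients $m,2m,3m$, the window is $m/2<\omega<m$, the whole upper half of the gap.

The wave cannot be released by altering the core of the junction. Replace $\mu$ inside a disc by any bounded real measurable function. Lemma 2 and equation (18) for the leads are unchanged, as is the compactness statement for the far parts of the cells.

There is still no exit lead, and the incident state is still absolutely continuous. Summing (18) over the leads, with $f=1$ on the frequencies of the wave, shows that its energy outside a larger disc tends to zero. Since the state also tends weakly to zero, its energy passes to arbitrarily short wavelengths inside that disc.

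### 5.3 Ohmic conductors

To relate absorption to ordinary dissipation, add an Ohmic current $\gamma E$ with constant $\gamma>0$. This adds $-\gamma u$ to $\partial_tu$. Let $\Psi_\gamma(t)$ be the resulting solution, with electric field $E_\gamma$.

**Corollary 2.** *For initial data $\Psi\in\mathcal A_v$, the density of Joule heat satisfies*
$$
\gamma\int_0^\infty|E_\gamma(t,x)|^2\,dt\ \longrightarrow\ \tfrac12\|\Psi\|^2\,\delta(x-v)\qquad(\gamma\to0),
$$
*weakly as a measure.*

*Proof.* Let $\Psi(t)=(B(t),u(t))$ be the lossless solution. The vertex packets $F_ca$ have no $B$-component. By (14), (20) and density, $\|B(t)\|\to0$. Hence
$$
\beta_\gamma=\gamma\int_0^\infty e^{-\gamma t}\|B(t)\|\,dt\to0 .
$$
The difference $\Xi=\Psi_\gamma(t)-e^{-\gamma t}\Psi(t)$, with $u$-component $\Xi_u$, obeys
$$
\tfrac12\partial_t\|\Xi\|^2+\gamma\|\Xi_u\|^2\le\gamma e^{-\gamma t}\|B(t)\|\,\|\Xi\| .
$$
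It follows that $\|\Xi\|\le\beta_\gamma$ and $\gamma\int_0^\infty\|\Xi_u\|^2dt\le\beta_\gamma^2$. The heat therefore has the same limit as $\gamma\int_0^\infty e^{-2\gamma t}|u(t,x)|^2dt$. This tends to $\frac12\|\Psi\|^2\delta(x-v)$ by the definition of $\mathcal A_v$. ∎

## 6 Discussion

Once a wall may hold its Hall charge, gauge invariance requires neither total reflection nor loss along it. The suggestion in [1] that dissipation gathers at corners then takes an exact form. Energy collapses only at vertices, every vertex has absorbing channels, and their frequencies follow from (7). No external system is needed for this. In the junction of Corollary 1, the collapse takes the whole incident wave.

Some limits of these results should be noted. The theory is classical and linear. A wall charge with its own velocity, or a non-local response, defines a different model, in which the collapse may be cut off at short distances [7]. Above the gap we have found the absorbed part of each wave, but have not classified the radiation which escapes. We have not computed the partial absorption coefficient of a single corner inside the band (21). The non-minimal coupling of [1] has not been considered.

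Finally, we note the closest earlier work. The right side of (9) is, up to orientation, the combination by which parallel jumps violate the bulk-edge correspondence in the work of Bal and Yu [4]. Here it counts channels located at a point.

The idea that such a violation forces an energy sink is due to Fernandes and Silveirinha [6], who analysed a gyrotropic wedge quasi-statically and numerically, building on older work on ferrite waveguides. Related singular points occur where an ocean escarpment meets a coast [12].

Waves oscillating in $\log r$ are known as black-hole waves for isotropic media with a sign-changing permittivity [13]. The ratio of hyperbolic sines in (8) is, up to normalization, the corner symbol of the Neumann-Poincaré operator, whose essential and absolutely continuous spectra were found in [14,15]. Those results concern time-harmonic, reciprocal problems.

The argument of section 4 adapts Cook's method [11] and Enss' decomposition into incoming and outgoing parts [16]. To our knowledge, the classification of absorbed states for a Chern-Simons network, the bound (10), the completeness theorem and the proof of total absorption are new.
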